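\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,shuffle,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\p}{\mathfrak p}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The classification of positive quasisymmetric power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all families of quasisymmetric functions that refine the power sum symmetric functions, multiply by the shuffle rule and are nonnegative in the monomial basis. No coproduct rule, triangularity or integrality is assumed. These families are in bijection with weighted paintboxes, which consist of a sequence of probability measures and a set of signed intervals, and we determine which of them are bases. As an application, we show that the bases with all six properties of the combinatorial power sums of Aliniaeifard, Wang and van Willigenburg are exactly the averages of weighted $P$-partition generating functions over independent random labels. We also remove the coproduct hypothesis from Liu and Tang's classification of the bases with nonnegative integer coefficients.
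\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Hopf algebra $\QSym$ of quasisymmetric functions grew out of the work of Stanley \cite{Stanley} and Gessel \cite{Gessel} on $P$-partitions, and it has several bases that refine the power sum symmetric functions. The type 1 and type 2 bases of Ballantine, Daugherty, Hicks, Mason and Niese \cite{BDHMN} are scaled duals of the noncommutative power sums of \cite{Gelfand}, and the first has been used to prove positivity results for symmetric functions \cite{AS}. Aliniaeifard, Wang and van Willigenburg \cite{AWW} proposed six properties that such a basis should have: refinement, a shuffle product, a deconcatenation coproduct, compatibility with $\omega$, monomial positivity and triangularity. Their main result is that the combinatorial power sums, which are built from weighted $P$-partitions, have all six and have integer coefficients. Lazzeroni \cite{Lazz} found the same basis independently.

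Liu and Tang \cite{LT} then parametrised the bases with the first three properties by characters of the shuffle algebra, and determined those whose monomial coefficients are nonnegative integers. The integrality condition excludes the type 1 and type 2 bases, and their method rests on the coproduct. In this paper we remove both hypotheses, and give a complete classification assuming only refinement, the product rule and positivity.

Section~\ref{sec:bg} contains the background. In Section~\ref{sec:paint} we attach a family of power sums to each weighted paintbox and state our main result, Theorem~\ref{the:main}, which says that every positive family comes from exactly one weighted paintbox. We treat compositions with two part sizes in Section~\ref{sec:two}, and complete the proof in Section~\ref{sec:glue}. In Section~\ref{sec:bases} we decide which families are bases in Theorem~\ref{the:basis}. Theorem~\ref{the:six} then lists all bases with the six properties: each arises from the construction of \cite{AWW} on replacing its labels by independent random ones. Lastly, Theorem~\ref{the:int} lists the bases with nonnegative integer coefficients when no coproduct rule is imposed.

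\section{Preliminaries}\label{sec:bg}

We use the notation of \cite{AWW}, but allow real coefficients, so that rational families are a special case. Let $\N=\{1,2,\dots\}$. A composition $\alpha$ has size $|\alpha|$, length $\ell(\alpha)$, reversal $\alpha^r$ and underlying partition $\widetilde\alpha$. We also regard it as a word whose \emph{letters} are its parts. We write $\alpha\cdot\beta$ for concatenation and $\alpha\shuffle\beta$ for the multiset of shuffles. If $\alpha$ refines $\beta$, we write $\alpha\preccurlyeq\beta$ and let $\alpha^{(i)}$ be the segment of $\alpha$ that sums to $\beta_i$. If $\alpha$ has $m_n$ parts equal to $n$, let $\aut(\alpha)=\prod_n m_n!$ and $z_\alpha=\aut(\alpha)\prod_i\alpha_i$.

The monomial basis of $\QSym$ consists of the $M_\alpha=\sum_{i_1<\dots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}$, and its coproduct is deconcatenation. Let $p_n=M_n$ and $p_\alpha=\prod_ip_{\alpha_i}$. The involution $\omega$ sends the fundamental quasisymmetric function indexed by a composition to that indexed by its transpose. The six properties of \cite[Proposition 4.1]{AWW}, for a family $\{P_\alpha\}$ in $\QSym$ indexed by all compositions, are as follows.
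\begin{enumerate}
\item $\sum_{\widetilde\alpha=\lambda}P_\alpha=p_\lambda$ for every partition $\lambda$.
\item $P_\alpha P_\beta=\frac{z_\alpha z_\beta}{z_{\alpha\cdot\beta}}\sum_{\gamma\in\alpha\shuffle\beta}P_\gamma$.
\item $\Delta(P_\alpha)=\sum_{\alpha=\beta\cdot\gamma}\frac{z_\alpha}{z_\beta z_\gamma}P_\beta\otimes P_\gamma$.
\item $\omega(P_\alpha)=(-1)^{|\alpha|-\ell(\alpha)}P_{\alpha^r}$.
\item $[M_\beta]P_\alpha\ge0$.
\item $[M_\beta]P_\alpha=0$ unless $\alpha\preccurlyeq\beta$.
\end{enumerate}

\begin{definition}
A \emph{positive power sum family} is a family $\{P_\alpha\}$ satisfying (1), (2) and (5). It need not be a basis.
\end{definition}

Throughout, $X_\alpha=P_\alpha/\aut(\alpha)$. Property (2) then reads
\begin{equation}\label{eq:shuffle}
X_\alpha X_\beta=\sum_{\gamma\in\alpha\shuffle\beta}X_\gamma,
\end{equation}
and, given (2), property (1) is equivalent to $X_\emptyset=1$ and $X_n=p_n$ for all $n$. In a positive power sum family, every monomial of $X_\alpha$ occurs in $p_\alpha$.

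A \emph{positive character} on a nonempty set $A\subseteq\N$ is a function $f\ge0$ on compositions with parts in $A$ such that $f(\emptyset)=f(n)=1$ for $n\in A$ and $f(\alpha)f(\beta)=\sum_{\gamma\in\alpha\shuffle\beta}f(\gamma)$. The next lemma is a form of the known description of limits of words, due to Choi and Evans \cite{CE} for two letters; see also \cite{Gerst,HKP}. We include a proof of the version that we need. Lebesgue measure on $[0,1]$ is denoted by $\Leb$.

\begin{lemma}\label{lem:char}
Let $f$ be a positive character on $A$, and let $(\pi_n)_{n\in A}$ be positive numbers with sum $1$. There are unique Borel probability measures $(\mu_n)_{n\in A}$ on $[0,1]$ such that $\sum_n\pi_n\mu_n=\Leb$ and
$$f(\alpha)=\Pr[T_1<\dots<T_{\ell(\alpha)}]$$
for all $\alpha$, where the $T_i$ are independent and $T_i$ has law $\mu_{\alpha_i}$.
\end{lemma}

\begin{proof}
Let $\nu(\alpha)=\ell(\alpha)!f(\alpha)\prod_i\pi_{\alpha_i}$. By the shuffle rule, $\nu$ is a probability distribution on the words of each length $\ell$. By the same rule, if a word is drawn from this distribution, then its subwords on two uniformly random disjoint $k$-sets of positions are independent with law $\nu$. Hence, for $\beta$ of length $k$, the proportion of $k$-sets that spell $\beta$ has mean $\nu(\beta)$ and variance tending to $0$ as $\ell\to\infty$. We may therefore choose a sequence of words, of lengths tending to infinity, along which this proportion tends to $\nu(\beta)$ for every $\beta$.

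For each of these words, cut $[0,1]$ into equal intervals, one for each position, and take the indicator function of the intervals carrying the letter $n$. Along a subsequence these converge weak-$*$ in $L^\infty$ to a function $\phi_n$, for every $n$. Their tensor products converge weak-$*$ as well, so
$$\nu(\beta)=k!\int_{y_1<\dots<y_k}\prod_i\phi_{\beta_i}(y_i)\,dy.$$
As $\sum_n\phi_n\le1$ and $\int\phi_n=\pi_n$, we have $\sum_n\phi_n=1$ almost everywhere. Take $\mu_n$ to have density $\phi_n/\pi_n$. Uniqueness holds because $\int y^k\,d\mu_n=k!\sum_{\ell(\beta)=k}f(\beta\cdot n)\prod_i\pi_{\beta_i}$ for any such measures.
\end{proof}

An \emph{item} is a pair $(n,u)\in A\times(0,1)$. An \emph{item order} is a measurable strict partial order on the items, with a null set of items possibly omitted, that compares almost every pair and orders the items of each letter by their second coordinates. Its character is
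$$f(\alpha)=\Pr[(\alpha_1,U_1)<\dots<(\alpha_\ell,U_\ell)],$$
where the $U_i$ are independent and uniform. Every positive character arises in this way. Indeed, let $Q_n(u)=\min\{y:\mu_n([0,y])=u\}$ be the quantile function of the measure $\mu_n$ in Lemma~\ref{lem:char}, and put $(m,u)<(n,v)$ when $Q_m(u)<Q_n(v)$.

For letters $a\ne b$, the \emph{profile} of an item order is the nondecreasing function $g(v)=\Leb\{u:(a,u)<(b,v)\}$. For almost every $(u,v)$ we have $(a,u)<(b,v)$ if and only if $u<g(v)$. Conditioning on the items of letter $b$ gives
\begin{equation}\label{eq:profile}
f(a^{d_0}ba^{d_1}\cdots ba^{d_m})=\int_{v_1<\dots<v_m}\prod_{i=0}^m\frac{(g(v_{i+1})-g(v_i))^{d_i}}{d_i!}\,dv,
\end{equation}
where $g(v_0)$ means $0$ and $g(v_{m+1})$ means $1$. In particular $f$ determines all the moments $\int_0^1g(v)v^{m-1}\,dv$. Thus \emph{an item order is determined, up to null sets, by its character}.

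\section{Power sums from weighted paintboxes}\label{sec:paint}

In this section we construct the families that appear in the classification.

\begin{definition}
A \emph{label distribution} is a sequence $\mu=(\mu_n)_{n\in\N}$ of Borel probability measures on $[0,1]$ with $\sum_n2^{-n}\mu_n=\Leb$. A \emph{weighted paintbox} is a triple $(\mu,\J,\eps)$, where $\mu$ is a label distribution, $\J$ is a set of disjoint open subintervals of $(0,1)$, each having positive $\mu_n$-measure for at least two values of $n$, and $\eps:\J\to\{+1,-1\}$.
\end{definition}

Given a weighted paintbox, we compare $(y,i),(y',i')\in[0,1]\times\N$ with $y\ne y'$ as follows. If $y$ and $y'$ lie in the same $J\in\J$ and $i\ne i'$, then $(y,i)\lhd(y',i')$ means $\eps(J)(i'-i)>0$. In every other case it means $y<y'$. This is a lexicographic rule, so it totally orders any pairs with distinct first coordinates. For a composition $\alpha$ of length $\ell$ and distinct \emph{labels} $y_1,\dots,y_\ell$, let
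$$K_\alpha(y_1,\dots,y_\ell)=\sum_{(y_1,i_1)\lhd\dots\lhd(y_\ell,i_\ell)}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell},$$
summed over $(i_1,\dots,i_\ell)\in\N^\ell$. When all labels lie in one interval of sign $+1$, the condition is that $i_1\le\dots\le i_\ell$, with $i_j=i_{j+1}$ only if $y_j<y_{j+1}$. In that case $K_\alpha(y)$ is the weighted $P$-partition generating function \cite[Definition 3.1]{AWW} of the chain with weights $\alpha_j$ and labels $y_j$.

\begin{definition}\label{def:P}
The \emph{power sums} of the weighted paintbox $(\mu,\J,\eps)$ are
$$P_\alpha=\aut(\alpha)\,\Ex\,K_\alpha(T_1,\dots,T_{\ell(\alpha)}),$$
where the $T_j$ are independent and $T_j$ has law $\mu_{\alpha_j}$.
\end{definition}

\begin{theorem}\label{the:main}
Definition~\ref{def:P} is a bijection from weighted paintboxes to positive power sum families.
\end{theorem}

\begin{example}\label{ex:known}
Let $\J=\{(0,1)\}$ with sign $+1$. Taking $\mu_n$ uniform on $[2^{-n},2^{1-n}]$ gives the combinatorial power sums $\p_\alpha$ of \cite{AWW}. Taking every $\mu_n=\Leb$ gives the type 2 basis. Labels with $\mu_n([0,y])=y^n$ give the type 1 basis; these become a label distribution after an increasing change of variable, which does not affect $P_\alpha$.

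For a family of a different kind, let every $\mu_n=\Leb$ and let $\J=\{(0,\frac12)\}$ with sign $+1$. Then
$$P_{12}=\tfrac58M_{12}+\tfrac38M_{21}+\tfrac12M_3,$$
so (3) and (6) fail. By Theorem~\ref{the:basis} this family is nevertheless a basis.
\end{example}

\begin{remark}
We take the name, and the idea of sorting inside signed intervals, from the oriented paintboxes of Gnedin and Olshanski \cite{GO} and the related random orders of Jacka and Warren \cite{JW}. Oriented paintboxes classify the real characters of $\QSym$ that are nonnegative on the fundamental basis. Theorem~\ref{the:main} concerns morphisms into $\QSym$ instead, and its proof does not use their results.
\end{remark}

The power sums of a weighted paintbox do form a positive power sum family. They are quasisymmetric because $\lhd$ sees only the relative order of the indices. They are clearly nonnegative, and $X_\emptyset=1$ and $X_n=p_n$. Finally, two $\lhd$-increasing lists with distinct labels merge into a $\lhd$-increasing list by exactly one shuffle, which gives \eqref{eq:shuffle}.

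To prove bijectivity we translate a family into item orders. Let $\{P_\alpha\}$ be any positive power sum family, and let $x=(x_1,\dots,x_k)$ have positive entries. Then $\alpha\mapsto X_\alpha(x)/p_\alpha(x)$ is a positive character on $\N$. Let $<_x$ be the item order obtained from Lemma~\ref{lem:char} with $\pi_n=2^{-n}$. For $x=(1)$ we write $<_1$, and call the corresponding $\mu$ the \emph{label distribution of the family}. From now on $Q_n$ is the quantile function of this $\mu_n$.

Given a letter $n$, an open interval $I$ and a sign $\eps$, cut $I$ into $k$ subintervals with lengths proportional to $x_1^n,\dots,x_k^n$. Number them from the left if $\eps=+1$, and from the right if $\eps=-1$. The \emph{index} of $u\in I$ is the number of the subinterval containing it. Its \emph{expansion} $u'$ is its image under the increasing affine map from that subinterval onto $I$.

\begin{definition}\label{def:govern}
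Let $a\ne b$. Consider a set of signed open rectangles $I\times E\subseteq(0,1)^2$ in which the sides $I$ are pairwise disjoint, as are the sides $E$. These rectangles \emph{govern} $(a,b)$ if the following hold for every $x$ and almost every $(u,v)$.
\begin{enumerate}[(R1)]
\item If $(u,v)$ lies in no rectangle, then $(a,u)<_x(b,v)$ if and only if $(a,u)<_1(b,v)$.
\item Suppose that $(u,v)$ lies in a rectangle $I\times E$ of sign $\eps$. Let $i,u'$ be the index and expansion of $u\in I$ for the letter $a$, and let $j,v'$ be those of $v\in E$ for the letter $b$. Then $(a,u)<_x(b,v)$ if and only if either $\eps(j-i)>0$, or $i=j$ and $(a,u')<_1(b,v')$.
\end{enumerate}
\end{definition}

This definition is symmetric in $a$ and $b$. Note that a family is determined by its label distribution together with governing rectangles for all pairs, since these determine every $<_x$ up to null sets.

\begin{lemma}\label{lem:model}
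The power sums of $(\mu,\J,\eps)$ have label distribution $\mu$. For $J\in\J$, let $I_n(J)$ be the interior of $Q_n^{-1}(J)$. Then $(a,b)$ is governed by the nonempty rectangles $I_a(J)\times I_b(J)$ with signs $\eps(J)$.
\end{lemma}

\begin{proof}
The first claim holds because $X_\alpha(1)=\Pr[T_1<\dots<T_\ell]$. Now fix $x$. If $u\in I_n(J)$ has index $i$ and expansion $u'$, send the item $(n,u)$ to $(Q_n(u'),i)$. Send all other items $(n,u)$ to $(Q_n(u),1)$. For uniform $u$, the resulting label has law $\mu_n$. Given that it lies in $J$, the index is independent of it and equals $i$ with probability $x_i^n/p_n(x)$. Outside the intervals, the index has no effect on $\lhd$. Hence pulling back $\lhd$ gives an item order with character $X_\alpha(x)/p_\alpha(x)$, which must agree with $<_x$ up to null sets. It satisfies (R1) and (R2) by construction.
\end{proof}

\section{Compositions with two part sizes}\label{sec:two}

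Fix a positive power sum family and letters $a<b$. The goal of this section is the following.

\begin{proposition}\label{prop:two}
There are rectangles that govern $(a,b)$.
\end{proposition}

The idea is to insert infinitesimal variables that detect only the letter $a$. Let $V_{d,m}$ be the span of the $M_\beta$ occurring in $p_a^dp_b^m$. It contains $X_\alpha$ whenever $\alpha$ consists of $d$ letters $a$ and $m$ letters $b$. Each such $\beta$ is obtained by merging these letters into groups, and a part equal to $a$ can only come from a single letter $a$.

Let $x=(x_1,\dots,x_k)\ne0$ and $t=(t_0,\dots,t_k)$ have nonnegative entries. Insert $q$ copies of $(t_j/q)^{1/a}$ after $x_j$, or before $x_1$ when $j=0$, and let $q\to\infty$. If all parts of $\beta$ are at least $a$, the value of $M_\beta$ converges to
\begin{equation}\label{eq:eval}
M_\beta(x;t)=\sum\ \prod_{j=0}^k\frac{t_j^{d_j}}{d_j!}\prod_{i=1}^kx_i^{|\kappa_i|},
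\end{equation}
summed over the factorisations $\beta=a^{d_0}\cdot\kappa_1\cdot a^{d_1}\cdots\kappa_k\cdot a^{d_k}$ in which each $\kappa_i$ has length at most $1$. The linear extension $F\mapsto F(x;t)$ is multiplicative, being a limit of evaluations. Also $p_a(x;t)=p_a(x)+\sum_jt_j$ and $p_b(x;t)=p_b(x)$. Below, $p_n$ means $p_n(x)$, integrals without a domain are over $(0,1)$, and relations between functions on $(0,1)$ hold almost everywhere.

The map $\alpha\mapsto X_\alpha(x;t)/p_\alpha(x;t)$ is a positive character on $\{a,b\}$. Let $G_{x;t}$ be its profile multiplied by $p_a(x;t)$, and let $G_x=G_{x;0}$. Thus $G_x/p_a$ is the profile of $<_x$. By \eqref{eq:profile}, for each homogeneous polynomial $\Psi$ of degree $d$ in $m$ variables there is an $F\in V_{d,m}$ such that, for all $x$ and $t$,
\begin{equation}\label{eq:poly}
p_b^m\int_{v_1<\dots<v_m}\Psi(G_{x;t}(v_1),\dots,G_{x;t}(v_m))\,dv=F(x;t).
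\end{equation}
Taking $\Psi$ to be the last variable shows that each moment $\int G_{x;t}(v)v^{m-1}\,dv$ is continuous in $x$ and affine in $t$. Hence $G_x$ is weakly continuous in $x$, as an element of $L^2$, and
$$G_{x;t}=G_x+t\cdot H$$
for a vector of functions $H=(H_0,\dots,H_k)$ depending on $x$. Letting $t_j\to\infty$ shows that $H_j$ is nondecreasing with values in $[0,1]$. For $x=(1)$ we write $C=G_x$ and $(L,R)=(H_0,H_1)$.

For $1\le j\le k$, let $r_j=x_j^a$ and $\sigma_j=x_j^b/p_b$, and write $r_{<j}=\sum_{i<j}r_i$ and $r_{>j}=\sum_{i>j}r_i$. Let $W_j=(L,\dots,L,R,\dots,R)$, with $j$ entries $L$ and $k+1-j$ entries $R$.

\begin{lemma}\label{lem:law}
For $d\in\{0,1\}$ and every bounded Borel function $\Phi$,
\begin{equation}\label{eq:law}
\int G_x^d\,\Phi(H)=\sum_{j=1}^k\sigma_j\int(r_{<j}L+r_jC+r_{>j}R)^d\,\Phi(W_j).
\end{equation}
\end{lemma}

\begin{proof}
The series $Y_N=\sum_jx_j^b\int(r_{<j}L+r_jC+r_{>j}R)^N$ defines an element of $V_{N,1}$, and
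\begin{align*}
Y_N(x;t)&=\sum_jx_j^b\int(r_{<j}L+r_jC+r_{>j}R+t\cdot W_j)^N,\\
N!\,X_{a^Nb}(x;t)&=p_b\int(G_x+t\cdot H)^N.
\end{align*}
These agree for $x=(1)$. By \eqref{eq:eval}, $Y_N$ and $N!X_{a^Nb}$ therefore have the same coefficient of $M_\beta$ whenever $\beta$ has exactly one part greater than $a$. Every other $\beta$ that occurs has at least two such parts, and so at most $N-2$ parts equal to $a$. Hence the two expressions have the same terms of degrees $N$ and $N-1$ in $t$. This proves \eqref{eq:law} for polynomials $\Phi$, which suffices because finite measures on $[0,1]^{k+1}$ are determined by their moments.
\end{proof}

In particular $H_0$ has the same distribution as $L$. Both are nondecreasing, so $H_0=L$, and similarly $H_k=R$. A \emph{plateau} is a maximal open interval $E$ on which $(L,R)$ is constant, with value $(L_E,R_E)$ say. Let $\Omega$ be the complement of the union of the plateaus. Outside a countable set, the points of $\Omega$ and the plateaus are the level sets of $(L,R)$, and also of $\eta=(L+R)/2$. Consequently \eqref{eq:law} remains true when all its integrals are restricted to a plateau, or to a Borel subset of $\Omega$.

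\begin{lemma}\label{lem:local}
Let $d\ge0$.
\begin{enumerate}[(i)]
\item For fixed $k$ and bounded Borel $\Phi$, the function $p_b\int G_x^d\,\Phi(H)$ is a homogeneous polynomial in $x$ of degree $da+b$.
\item For each plateau $E$ there are $F\in V_{d,1}$ and $\Gamma_d\in V_{d,2}$ such that, for all $x$ and $t$,
$$F(x;t)=p_b\int_EG_{x;t}^d,\qquad\Gamma_d(x;t)=p_b^2\int_E\int_E|G_{x;t}(v)-G_{x;t}(v')|^d\,dv\,dv'.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that a finite-dimensional space of functions is closed under pointwise limits. For (i), the terms of degree $e$ in $t$ of $X_{a^{d+e}b}(x;t)$ give the claim for monomials $\Phi$ of degree $e$. Linear combinations and bounded pointwise limits then give it for all $\Phi$.

For (ii), write $G=G_{x;t}$. Adding $\tau/2$ to both $t_0$ and $t_k$ replaces $G$ by $G+\tau\eta$. By \eqref{eq:eval}, making this substitution in an element of $V_{d+e,m}$ and taking the coefficient of $\tau^e$ deletes $e$ parts equal to $a$ from the ends of each composition. The result is therefore the evaluation of an element of $V_{d,m}$. If $\Psi$ is homogeneous of degree $d+e$, the coefficient of $\tau^e$ in $\Psi(G+\tau\eta)$ equals the coefficient of $s^d$ in $\Psi(\eta+sG)$. So by \eqref{eq:poly},
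$$p_b^m\int_{v_1<\dots<v_m}\frac{\partial^d}{\partial s^d}\Big|_{s=0}\Psi\bigl(\eta(v_1)+sG(v_1),\dots,\eta(v_m)+sG(v_m)\bigr)\,dv$$
is the evaluation of an element of $V_{d,m}$. This holds for all polynomials $\Psi$ by linearity, and then for all smooth $\Psi$ by approximation in the $C^d$ norm on $[0,1]^m$.

Let $h$ be the value of $\eta$ on $E$, and let $\chi$ be a smooth function of compact support that equals $1$ near $0$. For $m=1$, choose $\Psi$ with $d$th derivative $\chi(q(z-h))$ and let $q\to\infty$ to obtain $F$. For $m=2$, choose
$$\Psi(z,z')=(z'-z)^d\,\chi(q(z-h))\,\chi(q(z'-h)).$$
By scaling, its partial derivatives of order $d$ are bounded uniformly in $q$. At $(h,h)$ they equal those of $(z'-z)^d$, and at any other point they vanish for large $q$. By dominated convergence, the limit is $d!/2$ times the stated expression for $\Gamma_d$.
\end{proof}

We now determine $G_x$ on $\Omega$, on the plateaus with $L_E=R_E$, and on the remaining plateaus, in that order.

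\begin{lemma}\label{lem:Omega}
On $\Omega$ we have $G_x=p_aC$.
\end{lemma}

\begin{proof}
Take $x=(1,1)$ and $d=0$ in \eqref{eq:law}. On $\Omega$ we obtain $H_1=(L+R)/2$ and $H_1^2=(L^2+R^2)/2$, so $L=R$ there. For general $x$, the case $d=1$ now gives
$$G_x=p_aL+(C-L)\,p_{a+b}/p_b\quad\text{on }\Omega.$$
By Lemma~\ref{lem:local}(i),
$$p_b\int_\Omega(G_x-p_aL)^2=\frac{p_{a+b}^2}{p_b}\int_\Omega(C-L)^2$$
is a polynomial in $x$. But $p_b$ vanishes at $(e^{\pi\sqrt{-1}/b},1)$ and $p_{a+b}$ does not. Hence $C=L$ on $\Omega$.
\end{proof}

\begin{lemma}\label{lem:diag}
On a plateau $E$ with $L_E=R_E$ we have $G_x=p_aC$.
\end{lemma}

\begin{proof}
Let $h=L_E$. Let $Z_x$ be the random variable $G_x(v)-hp_a$ for $v$ uniform in $E$, and let $Z=Z_{(1)}$. A prime will denote an independent copy. We must show that $Z_x=0$. By \eqref{eq:law}, every $H_j$ equals $h$ on $E$, and
\begin{equation}\label{eq:mean}
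\Ex Z_x=(\Ex Z)\,p_{a+b}/p_b.
\end{equation}

For $F\in\QSym$, let $\len(F)$ be the greatest length of a composition in its monomial expansion. Let $x^{[q]}$ be obtained from $x$ by repeating each entry $q$ times. Then $F(x^{[q]})$ is a polynomial in $q$ of degree at most $\len(F)$. Its coefficient of $q^{\len(F)}$ is the value at $x$ of a quasisymmetric function with the same longest terms as $F$. So if $F\ne0$, the degree equals $\len(F)$ for some $x$.

The function $\Gamma_d$ of Lemma~\ref{lem:local}(ii) satisfies
$$\Gamma_d(x;t)=p_b^2\,|E|^2\,\Ex|Z_x-Z_x'|^d.$$
This is independent of $t$, so by \eqref{eq:eval} no composition in $\Gamma_d$ has a part equal to $a$. At most two of its parts involve a letter $b$, and each other part uses at least two letters $a$. Hence $\len(\Gamma_d)\le2+d/2$.

Fix $x$. We claim that $\Gamma_d(x^{[q]})=O(q^2)$ for every $d$. If one of these polynomials in $q$ is zero, then they all vanish for $d\ge1$. Otherwise let $e_d$ be their degrees. The Cauchy--Schwarz inequality gives $2e_d\le e_{d-1}+e_{d+1}$. A convex sequence of integers with $e_d\le2+d/2$ can never increase, so $e_d\le e_0=2$, proving the claim.

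Thus $\Ex|Z_{x^{[q]}}-Z'_{x^{[q]}}|^d$ is bounded in $q$. By \eqref{eq:mean}, the mean of $Z_{x^{[q]}}$ does not depend on $q$, so Jensen's inequality shows that $\Ex Z_{x^{[q]}}^d$ is bounded too. Now $p_b\,\Ex Z_x^d$ is quasisymmetric and homogeneous of degree $da+b$, by Lemma~\ref{lem:local}(ii). It is $O(q)$ along every sequence $x^{[q]}$, so it is a multiple of $p_{da+b}$. Evaluating at $x=(1)$ gives
$$\Ex Z_x^d=\sum_j\sigma_jr_j^d\,\Ex Z^d\quad\text{for all }d.$$
Hence $Z_x$ has the law of $r_jZ$, where $j$ is chosen independently with probability $\sigma_j$.

It remains to show that $Z=0$. For two variables we now have
$$|E|^{-2}\,\Gamma_1(x_1,x_2)=p_{a+2b}\,\Ex|Z-Z'|+2x_1^bx_2^b\,\Ex|r_1Z-r_2Z'|.$$
On the other hand, $\Gamma_1$ is a combination of $M_{a+2b}$, $M_{(a+b,b)}$ and $M_{(b,a+b)}$. So $\Ex|r_1Z-r_2Z'|$ is a linear function of $r_1,r_2>0$, and by continuity it equals $(r_1+r_2)\Ex|Z|$. This is the equality case of the triangle inequality, so $ZZ'\le0$ almost surely. As $Z$ and $Z'$ are independent with the same law, $Z=0$.
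\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $E$ be a plateau with $L_E\ne R_E$. Let $I$ be the open interval with endpoints $L_E$ and $R_E$, and let $\eps$ be the sign of $L_E-R_E$. We show that the rectangles $I\times E$ with these signs govern $(a,b)$.

On $E$, the constant vectors $W_1,\dots,W_k$ are distinct, and they increase coordinatewise if $\eps=+1$ and decrease if $\eps=-1$. By \eqref{eq:law}, $H=W_j$ on a proportion $\sigma_j$ of $E$. Since $H$ is nondecreasing, this set is the subinterval $E_j$ of points with index $j$ for the letter $b$. Put $c_j=L_Er_{<j}+R_Er_{>j}$. By \eqref{eq:law} again, if $x_j>0$ then the mean of $G_x$ on $E_j$ is $c_j+\theta r_j$, where $\theta$ is the mean of $C$ on $E$.

Let $x$ have positive entries, and insert a new entry $\delta>0$ on each side of $x_j$. As $\delta\to0$, the means on the two subintervals belonging to the new entries tend to $c_j+R_Er_j$ and $c_j+L_Er_j$. These subintervals lie on either side of the one belonging to $x_j$. Monotonicity and weak continuity therefore give
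\begin{equation}\label{eq:bound}
(G_x-c_j)/r_j\in\overline I\quad\text{on }E_j.
\end{equation}
In particular $C\in\overline I$ on $E$. Also, for $x=(\delta,1,\delta)$, the means on the leftmost and rightmost subintervals of $E$ tend to $\inf I$ and $\sup I$. Since $G_x$ is nondecreasing, the intervals $I$ from different plateaus are disjoint.

By Lemma~\ref{lem:local}(i), with $\Phi$ the indicator function of the vector $W_j$, the function $p_b\int_{E_j}(G_x-c_j)^d$ is a homogeneous polynomial in $x$ of degree $da+b$. By \eqref{eq:bound}, its absolute value is at most $x_j^{da+b}$ on the positive orthant. So it does not involve the other variables, and setting them to zero shows that it equals $x_j^{da+b}\int_EC^d$. Hence $(G_x-c_j)/r_j$ on $E_j$ has the same distribution as $C$ on $E$. Both are nondecreasing, so
$$G_x(v)=L_Er_{<j}+r_jC(v')+R_Er_{>j}\quad\text{for }v\in E_j,$$
where $v'$ is the expansion of $v$. This says that $G_x(v)/p_a$ is the image of $C(v')$ under the increasing affine map from $\overline I$ onto its $j$th subinterval for the letter $a$, which is (R2).

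For $v\in E$, both $G_x(v)/p_a$ and $C(v)$ lie in $\overline I$, so (R1) holds for $u\notin I$. For $v$ outside all these plateaus, (R1) follows from Lemmas~\ref{lem:Omega} and~\ref{lem:diag}.
\end{proof}

\section{The classification}\label{sec:glue}

We keep the same family, and fix governing rectangles for each unordered pair of letters. We will show that they fit together into intervals. It is enough to consider vectors $x$ with positive integer entries. There are countably many, so (R1) and (R2) hold for almost every $(u,v)$ and all such $x$ simultaneously.

Two items $(a,u)$ and $(b,v)$ with $a\ne b$ are \emph{linked} if $(u,v)$ lies in a rectangle $I\times E$ for $(a,b)$. In that case, let $\eps$ be its sign. The \emph{position} $\hat u\in(0,1)$ of $u$ is its distance from the left end of $I$ if $\eps=+1$, or from the right end if $\eps=-1$, divided by $|I|$. Define $\hat v$ in the same way. Let
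$$i_x(n,u)=\min\{i:x_1^n+\dots+x_i^n\ge u\,p_n(x)\}.$$
The indices in (R2) are then $i_x(a,\hat u)$ and $i_x(b,\hat v)$. The next lemma shows that we can control them.

\begin{lemma}\label{lem:flex}
Let $(n_1,u_1),\dots,(n_m,u_m)$ be a list of items in which the second coordinates belonging to each letter strictly increase. Then $i_x(n_1,u_1)<\dots<i_x(n_m,u_m)$ for some $x$ with positive integer entries.
\end{lemma}

\begin{proof}
Fix an integer $D>\max_ln_l^2$. A \emph{block} of type $n$ and mass $c$ consists of $\lfloor cq^{D-n^2}\rfloor$ entries equal to $q^{2n}$. As $q\to\infty$, its contribution to $p_{n'}/q^{D+n'^2}$ is asymptotic to $cq^{-(n-n')^2}$. This tends to $c$ if $n'=n$, and to $0$ otherwise.

Form $x$ from blocks of types $n_1,\dots,n_m$ in this order, followed by one more block for each letter in the list. Choose the masses so that each type has total mass $1$, and so that the cumulative mass of type $n_l$ is less than $u_l$ before block $l$ and greater than $u_l$ after it. For large $q$, the index $i_x(n_l,u_l)$ lies in block $l$.
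\end{proof}

It follows that, almost everywhere, linked items occur in both orders as $x$ varies, while unlinked items have a fixed order. We will also use the following observation.
\begin{itemize}
\item[($*$)] If an open rectangle is covered, up to a null set, by rectangles with pairwise disjoint sides, then it lies in one of them.
\end{itemize}
Indeed, if two of them met it, then the first side of one and the second side of the other would cut out an uncovered open subset.

\begin{lemma}\label{lem:three}
Let $a,b,c$ be distinct. Let $I\times E$ be a rectangle for $(a,b)$ and $I'\times E'$ a rectangle for $(a,c)$, with $I\cap I'\ne\emptyset$. Then $I=I'$, and $E\times E'$ is a rectangle for $(b,c)$. All three rectangles have the same sign.
\end{lemma}

\begin{proof}
Take $(u,v,w)\in(I\cap I')\times E\times E'$ outside a null set, and consider the items $(a,u)$, $(b,v)$ and $(c,w)$. No $<_x$ orders them cyclically. Each linked pair among them gives two \emph{auxiliary items}, obtained by replacing second coordinates by positions. By (R2), the order of the pair is decided by the values of $i_x$ on its auxiliary items whenever these values differ.

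Suppose that $(b,v)$ and $(c,w)$ are not linked, so that their order is fixed. Then there is one auxiliary item of letter $b$ and one of letter $c$, and each may be put at either end of the list in Lemma~\ref{lem:flex}. So we can prescribe the other two comparisons freely and produce a cycle, a contradiction.

Hence all three pairs are linked. Form a graph on the auxiliary items, identifying equal ones, with an edge for each of the three pairs. If a letter has two distinct auxiliary items, join them by an edge directed towards the greater position. This graph is a cycle. Prescribing the three comparisons directs the first three edges, according to the signs of the rectangles. Unless the result is a directed cycle, it extends to a list to which Lemma~\ref{lem:flex} applies, and the prescribed comparisons occur. So both cyclic prescriptions must give directed cycles. They direct the first three edges oppositely, so there can be no other edges. Thus each item has the same position in both of its rectangles, and the graph is a triangle. A cyclic prescription directs this triangle cyclically only if the three signs agree.

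By ($*$), $E\times E'$ lies in a single rectangle for $(b,c)$. Positions are affine functions, and an affine position function determines its interval. As the position functions agree almost everywhere on $I\cap I'$, on $E$ and on $E'$, we conclude that $I=I'$ and that this rectangle is $E\times E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
We first prove surjectivity. Let $\mu$ be the label distribution of our family. A \emph{side} is a pair $(a,I)$ such that $I\times E$ is a rectangle for some $(a,b)$. By Lemma~\ref{lem:three}, two sides with the same letter are equal or disjoint, and being equal or forming a rectangle is an equivalence relation on sides. Each class has the form $\{(n,I_n):n\in A\}$ with $|A|\ge2$, and its rectangles have a common sign. Say that the item $(n,u)$ \emph{belongs} to this class if $n\in A$ and $u\in I_n$. Define
\begin{equation}\label{eq:J}
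J=\text{the convex hull of }\bigcup_{n\in A}Q_n(I_n).
\end{equation}
This is an open interval, since each $Q_n$ is strictly increasing and each $I_n$ is open.

An item $e$ that does not belong to the class is linked to none of its items. Two items of the class with different letters occur in both orders as $x$ varies, whereas their comparisons with $e$ are fixed. So, outside a null set, $e$ does not lie between them under $<_1$. As $|A|\ge2$, almost every such $e$ lies below almost all items of the class or above almost all of them. Therefore, for almost every item $(n,u)$,
$$Q_n(u)\in J\quad\text{if and only if}\quad(n,u)\text{ belongs to the class}.$$
Thus $\mu_n(J)>0$ exactly when $n\in A$, and in that case $I_n(J)=I_n$.

If the intervals of two classes meet, their intersection has positive $\mu_n$-measure for some $n$. Then some item belongs to both classes, and they coincide. So the intervals $J$, with the signs of their classes, form a weighted paintbox with $\mu$. By Lemma~\ref{lem:model}, its power sums have the same label distribution and governing rectangles as our family. Hence the two families are equal.

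For injectivity, suppose that two weighted paintboxes have the same power sums. By Lemma~\ref{lem:model} they have the same $\mu$, and both sets of rectangles govern the family. Up to a null set, the union of the rectangles for $(a,b)$ is the set of $(u,v)$ whose comparison depends on $x$. By ($*$), the two sets of rectangles are therefore equal. To compare signs, choose $x$ with $i_x(a,\frac34)<i_x(b,\frac14)$. Then $(a,u)<_x(b,v)$ on more than half of each rectangle of sign $+1$, and on less than half of each rectangle of sign $-1$. So the signs agree. Finally, the nonempty $I_n(J)$ for an interval $J$ of either paintbox form a class, because there are at least two of them. This class recovers $J$ by \eqref{eq:J}, because $\sum_n2^{-n}\mu_n=\Leb$.
\end{proof}

\section{Bases of positive power sums}\label{sec:bases}

We now apply the classification to bases of $\QSym$. Given a weighted paintbox and a composition $\alpha$, let
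$$d_\alpha=\sum_{J\in\J}\eps(J)^{\ell(\alpha)-1}\prod_i\mu_{\alpha_i}(J).$$

\begin{theorem}\label{the:basis}
The power sums of a weighted paintbox form a basis of $\QSym$ if and only if $d_\lambda\ne0$ for every partition $\lambda$ with at least two different parts.
\end{theorem}

\begin{example}
For the last family of Example~\ref{ex:known} we have $d_\lambda=2^{-\ell(\lambda)}$, so it is a basis. If we add the interval $(\frac12,1)$ with sign $-1$, then $d_{21}=0$ and we no longer have a basis.
\end{example}

\begin{proof}
Let $\mathfrak m$ be the ideal of $\QSym$ spanned by the elements of positive degree. The functions $B_\alpha=\p_\alpha/\aut(\alpha)$ satisfy \eqref{eq:shuffle}, and $B_\alpha$ is $M_\alpha$ plus shorter terms. Hence $B_\alpha\mapsto X_\alpha$ is a graded algebra endomorphism. It is bijective if and only if the induced map on $\mathfrak m/\mathfrak m^2$ is bijective.

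We have $\mathfrak m/\mathfrak m^2=\bigoplus_\lambda\mathcal L_\lambda$, where $\mathcal L_\lambda$ is spanned by the $B_\alpha$ with $\widetilde\alpha=\lambda$. The shuffle algebra is freely generated by the Lyndon words \cite{Radford}, so $\mathcal L_\lambda\ne0$ exactly when $\lambda$ has length $1$ or has two different parts. The antipode identity $\sum_{\alpha=\beta\cdot\gamma}(-1)^{\ell(\beta)}B_{\beta^r}B_\gamma=0$, for $\alpha\ne\emptyset$, shows that $B_{\alpha^r}\equiv(-1)^{\ell(\alpha)-1}B_\alpha$ modulo $\mathfrak m^2$.

Let $\ell(\alpha)\ge2$. If the labels $y_j$ do not all lie in one interval of $\J$, then two consecutive labels lie in no common interval, and $K_\alpha(y)$ either vanishes or factors at that place. So it lies in $\mathfrak m^2$. If they all lie in $J$, then $K_\alpha(y)$ is $M_\alpha$ or $M_{\alpha^r}$ plus shorter terms, according as $\eps(J)$ is $+1$ or $-1$. Taking expectations gives $X_\alpha\equiv d_\alpha B_\alpha$ modulo $\mathfrak m^2$ and shorter terms. Also $X_n=B_n$. The induced map is thus block triangular, with the scalar $d_\lambda$ on $\mathcal L_\lambda$ when $\ell(\lambda)\ge2$ and the scalar $1$ when $\ell(\lambda)=1$.
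\end{proof}

Our next theorem lists all bases with the six properties. It also shows that, for a positive power sum family, triangularity in length two forces all of them.

\begin{theorem}\label{the:six}
For a positive power sum family, the following are equivalent.
\begin{enumerate}[(a)]
\item It is a basis with properties (1) to (6).
\item It has property (3).
\item It has property (6).
\item $[M_{ba}]P_{ab}=0$ for all letters $a\ne b$.
\item Its weighted paintbox has $\J=\{(0,1)\}$ with sign $+1$.
\end{enumerate}
Hence the bases with properties (1) to (6) are in bijection with label distributions. The basis belonging to $\mu$ is
\begin{equation}\label{eq:M}
P_\alpha=\aut(\alpha)\sum_{\beta\succcurlyeq\alpha}\ \prod_{i=1}^{\ell(\beta)}f(\alpha^{(i)})\,M_\beta,\qquad
f(\gamma)=\int_{y_1<\dots<y_{\ell(\gamma)}}\prod_jd\mu_{\gamma_j}(y_j).
\end{equation}
\end{theorem}

\begin{example}
Let $\theta$ be the probability that a label with law $\mu_1$ is less than an independent label with law $\mu_2$. Then
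$$P_{12}=M_{12}+\theta M_3,\qquad P_{21}=M_{21}+(1-\theta)M_3.$$
The combinatorial, type 2 and type 1 bases have $\theta=0$, $\frac12$ and $\frac23$, respectively.
\end{example}

\begin{proof}
Clearly (a) implies (b) and (c), and (c) implies (d). Also (b) implies (d), since (3) makes the coefficient of $M_b\otimes M_a$ in $\Delta(P_{ab})$ zero.

Assume (d), and let $T$ and $T'$ be independent with laws $\mu_a$ and $\mu_b$. Then
$$0=[M_{ba}]P_{ab}+[M_{ab}]P_{ba}=\Pr[(T,2)\lhd(T',1)]+\Pr[(T',2)\lhd(T,1)].$$
When $T\ne T'$, one of these events occurs unless $T$ and $T'$ lie in the same interval of sign $+1$. By independence, $\mu_a$ and $\mu_b$ are concentrated on a single such interval. This holds for all $a\ne b$, so one interval carries every $\mu_n$. It must be $(0,1)$, which gives (e).

Assume (e). Then $M_\beta$ occurs in $K_\alpha(y)$, with coefficient $1$, exactly when $\alpha\preccurlyeq\beta$ and the labels increase along each $\alpha^{(i)}$. Independence gives \eqref{eq:M}. This formula implies (6), shows by triangularity that we have a basis, and gives (3) on deconcatenating $\beta$. Finally, \cite[Lemma 3.9]{AWW} states that
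$$\omega(K_\alpha(y_1,\dots,y_\ell))=(-1)^{|\alpha|-\ell}K_{\alpha^r}(y_\ell,\dots,y_1),$$
and taking expectations gives (4).
\end{proof}

\begin{remark}
If (3) is assumed from the outset, then \eqref{eq:M} also follows directly from the characterisation of shuffle bases in \cite{LT} together with Lemma~\ref{lem:char}. Sections~\ref{sec:two} and~\ref{sec:glue} are what allow us to do without it. By contrast, (2) cannot be dropped. Any $f\ge0$ with $\sum_{\widetilde\alpha=\lambda}\aut(\alpha)f(\alpha)=1$ for all $\lambda$ gives a basis with properties (1), (3), (5) and (6), by the first formula in \eqref{eq:M}. We may choose $f(12)=f(23)=f(31)=1$, and no label distribution has these values.
\end{remark}

We finish with integer coefficients. Let $\prec$ be a total order on $\N$. Take $\J=\{(0,1)\}$ with sign $+1$, and let $\mu_n$ be uniform on the interval of length $2^{-n}$ starting at $\sum_{m\prec n}2^{-m}$. Denote the resulting power sums by $\p^\prec_\alpha$. Equivalently, $\p_\alpha^\prec$ is the sum of $K_\alpha(y)$ over the $\aut(\alpha)$ relative orders of the labels in which $y_i<y_j$ whenever $\alpha_i\prec\alpha_j$. These bases appear in \cite{Lazz,LT}, and the decreasing and increasing orders give the two bases of \cite{AWW}. When (3) is assumed as well, the following theorem is due to Liu and Tang \cite{LT}, and only its first alternative occurs.

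\begin{theorem}\label{the:int}
A basis $\{P_\alpha\}$ of $\QSym$ satisfies (1) and (2) and has nonnegative integer monomial coefficients if and only if there is a total order $\prec$ on $\N$ such that either $P_\alpha=\p^\prec_\alpha$ for all $\alpha$, or $P_\alpha=\p^\prec_{\alpha^r}$ for all $\alpha$.
\end{theorem}

\begin{proof}
The basis $\{\p_\alpha^\prec\}$ has these properties, and reversing the indices preserves them. Conversely, let $(\mu,\J,\eps)$ be the weighted paintbox of such a basis, given by Theorem~\ref{the:main}. For $a\ne b$, Definition~\ref{def:P} gives
$$[M_{ab}]P_{ab}-[M_{ba}]P_{ab}=\sum_{J\in\J}\eps(J)\mu_a(J)\mu_b(J)=d_{ab}.$$
This integer is nonzero by Theorem~\ref{the:basis}. Hence $\sum_J\mu_a(J)\mu_b(J)\ge1$, which forces $\mu_a$ and $\mu_b$ to be concentrated on a single interval of $\J$. As before, $\J=\{(0,1)\}$.

Replacing each $P_\alpha$ by $P_{\alpha^r}$ changes the sign of this interval and reflects the labels, so we may assume that the sign is $+1$. For independent $T$ and $T'$ with laws $\mu_a$ and $\mu_b$, the coefficient $[M_{a+b}]P_{ab}=\Pr[T<T']$ is $0$ or $1$. Write $a\prec b$ when it is $1$. This is a total order, since three labels cannot be ordered cyclically. The labels of different letters are then almost surely ordered by $\prec$, while those of equal letters are in uniformly random order. Therefore $P_\alpha=\p_\alpha^\prec$.
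\end{proof}

\end{document}
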